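\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage[top=3cm,bottom=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Density of smooth maps in intrinsic Sobolev spaces]{Density of smooth maps in intrinsic Sobolev spaces of arbitrary order between manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58D15 (46E35, 46T10, 55S35)}
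\keywords{Colocal weak derivative; covariant derivative; strong approximation; complete manifold; truncation; random covering.}

\begin{document}

\begin{abstract}
We determine when smooth maps are strongly dense in the Sobolev space \(W^{k,p}(M,N)\) defined by iterated colocal weak covariant derivatives. For \(k\ge2\) this space is in general larger than the one given by an embedding of \(N\), and the Gagliardo--Nirenberg inequality fails in it. If \(M\) and \(N\) are compact and \(kp<\dim M\), density holds if and only if every continuous map from the \(\lfloor kp\rfloor\)-skeleton of \(M\) to \(N\) extends to \(M\). The same criterion holds for every complete target when \(kp\) is not an integer or \(p=1\). For all other exponents it fails for a contractible target.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Higher-order energies of maps between Riemannian manifolds, such as the Hessian energy \(\int_M\abs{\nabla^2u}^2\) \cite{moser,scheven}, are written with covariant derivatives. The Sobolev space in which they are usually studied relies instead on an isometric embedding \(\iota:N\to\R^\nu\):
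\begin{equation}\label{embedded}
 \{u:M\to N : \iota\circ u\in W^{k,p}(M,\R^\nu)\}.
\end{equation}
Convent and Van Schaftingen introduced the colocal weak derivative, which describes \eqref{embedded} without any embedding when \(k=1\) \cite{c1}. By iterating it they defined an intrinsic space \(W^{k,p}(M,N)\) for every \(k\) \cite{c2}.

For \(k\ge2\) the two spaces differ, even if \(N\) is compact, because a map can run very fast along a geodesic. Let \(\gamma\) be a nonconstant geodesic and let \(a>0\) satisfy \((a+2)p<m\le2(a+1)p\). The map \(u(x)=\gamma(\abs{x}^{-a})\) on the unit ball of \(\R^m\) has \(\abs{\nabla^2u}\in L^p\) but \(\abs{Du}\notin L^{2p}\). The Gagliardo--Nirenberg inequality therefore fails, and \(\iota\circ u\) need not even be twice weakly differentiable \cite{c2}.

This raises the question whether the intrinsic space is the completion of the smooth maps. For \eqref{embedded} with a compact target the answer is known. It is due to Bethuel \cite{bethuel} and Hang and Lin \cite{hanglin} for \(k=1\), to Bousquet, Ponce and Van Schaftingen \cite{bpv1} for \(k\ge2\) on a cube, and to Detaille \cite{detaille} for all real orders and more general domains. Complete targets were treated for \(k=1\) in \cite{bpv2}. All the higher-order proofs use \(\abs{Du}\in L^{kp}\). For the intrinsic space, it is shown in \cite{c2} that \(\pi_{\lfloor kp\rfloor}(N)\) must vanish for density to hold, and the search for sufficient conditions is left open. We know of no later result in that direction.

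\medbreak

We solve this problem here. Let \(M\) be compact, \(N\) be complete, \(k\ge2\) and \(1\le p<\infty\), and assume that
\begin{equation}\label{H}\tag{H}
 N\text{ is compact,}\qquad\text{or}\qquad kp\notin\N,\qquad\text{or}\qquad p=1.
\end{equation}
We prove that \emph{the bounded maps in \eqref{embedded} are strongly dense in the intrinsic space}, whatever the topology of \(M\) and \(N\) (theorem~\ref{thmBounded}). We deduce that, when \(kp<\dim M\), \emph{smooth maps are strongly dense in \(W^{k,p}(M,N)\) if and only if every continuous map from the \(\lfloor kp\rfloor\)-skeleton of \(M\) to \(N\) extends continuously to \(M\)} (theorem~\ref{thmSmooth}). On a ball, this says that the necessary condition \(\pi_{\lfloor kp\rfloor}(N)\simeq\{0\}\) is sufficient. Nothing is assumed on the curvature or the injectivity radius of \(N\). Assumption \eqref{H} cannot be dropped: for every pair \((k,p)\) that it excludes, both conclusions fail for some complete contractible target (proposition~\ref{propCounter}). We do not characterize the noncompact targets for which they hold at those exponents.

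Convolution followed by projection on \(N\) creates terms such as \(\abs{Du}^k\), which we cannot control. Changes of variable in the domain act \emph{linearly} on covariant derivatives, so we use only these until the missing integrability has been restored. The proof has three steps.

In the first step (section~\ref{sectProjection}) we work at a single scale and push a given region onto a skeleton of dimension \(\lfloor kp\rfloor\), where the Sobolev embedding gives \(\abs{Du}\in L^{kp}\). This is a variant of the Federer--Fleming projection \cite{ff} and of the opening technique \cite{brezisli,bpv1}. Its cost involves lower-order derivatives, which are controlled only at a scale that depends on the point.

The second step (section~\ref{sectTruncation}) contains the main new argument. We project around all the stopping cubes of a Morrey-type condition, at infinitely many scales. Each projection has a transition layer in which the energy is multiplied by a constant, and these layers overlap without bound. We give the projected regions exponentially distributed radii, a device that comes from the decomposition of graphs and finite metric spaces \cite{linialsaks,bartal}. A point reached by a region then most likely lies deep inside it, where finer projections are not needed. This gives exponential moments for the number of overlaps.

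In the last step (section~\ref{sectDensity}) we pass from bounded maps in \eqref{embedded} to smooth maps, along the lines of \cite{bethuel,hanglin,bpv1}. For compact targets this step is known. We include a short proof that covers complete targets.

\numberwithin{equation}{section}

\section{Intrinsic Sobolev spaces of higher order}

\subsection{The spaces and their convergence}
Throughout, \(M\) is a compact connected smooth Riemannian manifold of dimension \(m\), possibly with boundary. The target \(N\) is smooth, complete, connected and without boundary. We fix \(y_0\in N\) and an isometric embedding \(\iota:N\to\R^\nu\) with closed image \cite{muller}. We also fix an integer \(k\ge2\) and \(p\in[1,\infty)\), and we set \(\ell=\lfloor kp\rfloor\).

A measurable map \(u\) between manifolds is \emph{colocally weakly differentiable} if \(f\circ u\) is weakly differentiable for every compactly supported \(C^1\) function \(f\). It then has a unique derivative \(Du\) obeying the chain rule \cite[\S1]{c1}. We set \(\nabla^0u=u\) and \(\nabla^1u=Du\). If \(\nabla^iu:M\to(T^*M)^{\otimes i}\otimes TN\) is colocally weakly differentiable, \(\nabla^{i+1}u\) is the vertical part of its derivative for the Levi-Civita connections. By convention \(\abs{\nabla^0u}=d_N(u,y_0)\).

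\begin{de}
A map \(u\) belongs to \(W^{k,p}(M,N)\) if \(\nabla^0u,\dots,\nabla^{k-1}u\) are colocally weakly differentiable and \(\abs{\nabla^iu}\in L^p(M)\) for \(0\le i\le k\). A sequence \((u_n)\) \emph{converges strongly} to \(u\) if, for \(0\le i\le k\), \(\nabla^iu_n\to\nabla^iu\) in measure and \(\abs{\nabla^iu_n}\to\abs{\nabla^iu}\) in \(L^p(M)\).
\end{de}

This convergence is metrizable. In \cite{c2} only \(\abs{\nabla^ku}\) is required to be in \(L^p\). For compact \(N\) this gives the same space, by Poincar\'e's inequality applied to truncations of the functions \(\abs{\nabla^iu}\).

\begin{de}
A map \(u\) belongs to \(W^{k,p}_b(M,N)\) if it takes its values in a compact subset of \(N\) and \(\iota\circ u\in W^{k,p}(M,\R^\nu)\).
\end{de}

For such maps \(D^i(\iota\circ u)\in L^{kp/i}\), by the Gagliardo--Nirenberg inequality \cite{nirenberg}. Moreover \(\nabla^iu\) is a sum of products of derivatives of \(\iota\circ u\) of total order at most \(i\), with smooth coefficients. Hence \(W^{k,p}_b(M,N)\) does not depend on \(\iota\) and is contained in \(W^{k,p}(M,N)\). For the same reason, if the maps \(u_n\) take their values in a fixed compact set and \(\iota\circ u_n\to\iota\circ u\) in \(W^{k,p}(M,\R^\nu)\), then \(u_n\to u\) strongly.

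\subsection{Calculus with colocal covariant derivatives}
Let \(\Omega\subset\R^d\) be open and bounded. For \(i\ge1\), the map \(\nabla^iu\) takes its values in a Whitney sum \(N_i\) of copies of \(TN\). The Sasaki metric of \(N_i\) is complete, and for this metric \(\abs{D(\nabla^iu)}^2=\abs{Du}^2+\abs{\nabla^{i+1}u}^2\). Let \(\iota_i\) be a closed isometric embedding of \(N_i\) in a Euclidean space, with \(N_0=N\). By \cite[\S2]{c1}, \(u\in W^{k,p}(\Omega,N)\) if and only if \(\iota_i\circ\nabla^iu\) is in the classical space \(W^{1,p}\) for each \(i<k\).

The characterization by lines therefore applies. Fields \(X_0=u,X_1,\dots,X_k\) with norms in \(L^p\) are the derivatives of \(u\) if and only if, on almost every line parallel to a coordinate vector \(e\), each \(X_i\) with \(i<k\) has a locally absolutely continuous representative with covariant derivative \(X_{i+1}[e]\). This then holds in every direction \(e\). In particular,
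\begin{equation}\label{kato}
 \abs{\nabla^iu}\in W^{1,p}(\Omega)\quad\text{and}\quad\bigl|D\abs{\nabla^iu}\bigr|\le\abs{\nabla^{i+1}u}\qquad(0\le i<k).
\end{equation}

The first lemma is Fuglede's argument \cite{fuglede}. The word \emph{detector} is taken from \cite{bpv3}.

\begin{lemme}[Generic composition]\label{lemComposition}
Every \(u\in W^{k,p}(\Omega,N)\) has a detector, that is, a Borel function \(\zeta\ge0\) in \(L^1_{\mathrm{loc}}(\Omega)\) with the following property. Let \(\Omega'\subset\R^{d'}\) be open and bounded, let \(\Phi:\Omega'\to\Omega\) be smooth outside a closed \(\mathcal H^{d'-1}\)-negligible set, and let \(\zeta\circ\Phi\in L^1_{\mathrm{loc}}(\Omega')\). Then \(u\circ\Phi\in W^{k,p}(\Omega',N)\), the chain rule holds, and for \(1\le i\le k\)
\begin{equation}\label{chain}
 \abs{\nabla^i(u\circ\Phi)}\le C\sum_{n=1}^i\abs{\nabla^nu}\circ\Phi\sum_{\substack{t_1+\dots+t_n=i\\ t_1,\dots,t_n\ge1}}\abs{D^{t_1}\Phi}\cdots\abs{D^{t_n}\Phi},
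\end{equation}
provided that these right-hand sides and \(\abs{\nabla^0u}\circ\Phi\) belong to \(L^p(\Omega')\).
\end{lemme}

\begin{proof}
Let \(f=(\iota_i\circ\nabla^iu)_{i<k}\). Choose smooth maps \(f_n\) with \(\sum_n\norm{f_n-f}_{W^{1,1}}<\infty\) and set \(\zeta=\abs{Df}+\sum_n(\abs{f_n-f}+\abs{Df_n-Df})\). We may let \(\zeta=\infty\) on any prescribed negligible set. Almost every line in \(\Omega'\) misses the singular set of \(\Phi\), and \(\zeta\circ\Phi\) is locally integrable on it. On such a line \(f_n\circ\Phi\to f\circ\Phi\) in \(W^{1,1}_{\mathrm{loc}}\). So \(\nabla^iu\circ\Phi\) is absolutely continuous there, with covariant derivative \((\nabla^{i+1}u\circ\Phi)[D\Phi[e]]\). We conclude by the Leibniz rule and the characterization by lines.
\end{proof}

Through charts, the lemma also applies to maps defined on manifolds.

\begin{lemme}[Closure]\label{lemClosure}
Let \(v_n\in W^{k,p}(\Omega,N)\) be such that the functions \(\sum_{i=0}^k\abs{\nabla^iv_n}^p\) are bounded in \(L^1\) and uniformly integrable. Then there is \(v\in W^{k,p}(\Omega,N)\) such that, along a subsequence, \(\nabla^iv_n\to\nabla^iv\) almost everywhere for \(i<k\), and \(\int_Z\abs{\nabla^kv}^p\le\liminf\int_Z\abs{\nabla^kv_n}^p\) for every Borel set \(Z\).
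\end{lemme}

\begin{proof}
Along a subsequence, each \(\iota_i\circ\nabla^iv_n\) with \(i<k\) converges almost everywhere and weakly in \(W^{1,p}_{\mathrm{loc}}\). The limit has the form \(\iota_i\circ X_i\), since \(\iota_i(N_i)\) is closed. Viewed in \(\R^\nu\), the tensor \(\nabla^{i+1}v_n\) is obtained from \(D(\iota_i\circ\nabla^iv_n)\) by a linear map of norm at most \(1\) that depends continuously on \(\nabla^iv_n\). It thus converges weakly to the covariant derivative of \(X_i\), and the conclusion follows.
\end{proof}

\begin{lemme}[Sobolev embedding for chains]\label{lemSobolev}
Let \(B\subset\R^n\), \(n\le kp\), be the dilate by a factor \(r\) of a fixed cube, ball or simplex. Let \(g_0,\dots,g_k\in L^p(B)\) be nonnegative, with \(g_i\in W^{1,p}(B)\) and \(\abs{Dg_i}\le g_{i+1}\) for \(i<k\). Set \(\mathcal D=\sum_{i=0}^kr^{ip}\fint_Bg_i^p\). Then \(\fint_B(rg_1)^{kp}\le C\mathcal D^k\). If \(n<kp\) or \(p=1\), then also \(\norm{g_0}_{L^\infty}\le C\mathcal D^{1/p}\).
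\end{lemme}

\begin{proof}
Take \(r=1\). Since \(n\le kp\), the space \(W^{1,kp/(i+1)}\) embeds in \(L^{kp/i}\) for \(i\ge1\), and in \(L^\infty\) for \(i=0\) if \(n<kp\). If \(p=1\) and \(n=k\), the Sobolev--Lorentz embeddings \cite{tartar} give successively \(g_i\in L^{n/i,1}\) for \(i=k-1,\dots,1\), and then \(g_0\in L^\infty\).
\end{proof}

\begin{lemme}[Return to the embedded space]\label{lemReturn}
If \(v\in W^{k,p}(\Omega,N)\) takes its values in a compact set and \(\abs{Dv}\in L^{kp}(\Omega)\), then \(\iota\circ v\in W^{k,p}_{\mathrm{loc}}(\Omega,\R^\nu)\).
\end{lemme}

\begin{proof}
Fix a direction \(e\). On almost every segment parallel to \(e\), let \(f\) be the vector of components of \(Dv[e]\) in a parallel orthonormal frame along \(v\). The components of \(\nabla^iv[e,\dots,e]\) are then given by \(f^{(i-1)}\). The one-dimensional Gagliardo--Nirenberg inequality yields
\[
 \int\abs{f^{(i-1)}}^{kp/i}\le C\int\bigl(1+\abs f^{kp}+\abs{f^{(k-1)}}^p\bigr).
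\]
Hence \(\nabla^iv[e,\dots,e]\in L^{kp/i}_{\mathrm{loc}}(\Omega)\). For \(j\le k\), the derivative \(\partial_e^j(\iota\circ v)\) is a sum of products of these quantities of total order \(j\), with bounded coefficients. It belongs to \(L^p_{\mathrm{loc}}\) by H\"older's inequality. Mixed derivatives are linear combinations of pure ones.
\end{proof}

\section{Projection on a skeleton}\label{sectProjection}

From now on \(d>kp\). Distances in \(\R^d\) are measured with the maximum norm, so that \(B(x,r)\) is a cube, and \(Y^t\) is the closed \(t\)-neighborhood of a set \(Y\). An \emph{\(r\)-cube} is a closed cube of the grid \(r\Z^d\). We fix \(\varepsilon>0\) with \((1+\varepsilon)kp<\ell+1\). In this section constants depend only on \(d\), \(k\) and \(p\).

Let \(\Sigma\) be the set of points with at least \(\ell+1\) coordinates in \(\Z+\frac12\). It has codimension \(\ell+1\). Let \(\varrho\) be a regularized distance to \(\Sigma\) \cite[Ch.~VI]{stein}: it is smooth outside \(\Sigma\), with \(C^{-1}\dist(\cdot,\Sigma)\le\varrho\le\dist(\cdot,\Sigma)\) and \(\abs{D^t\varrho}\le C_t\varrho^{1-t}\). The integrals of \(\varrho^{-(1+\varepsilon)kp}\) over \(1\)-cubes are bounded. Take a smooth \(\beta:\R\to[0,1]\) equal to \(0\) on \((-\infty,-\frac12]\) and to \(1\) on \([\frac12,\infty)\). For \(x\notin\Sigma\) set
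\[
 P(x)_i=n+\beta\Bigl(\frac{x_i-n-\frac12}{\varrho(x)}\Bigr)\qquad\text{if }x_i\in[n,n+1],\ n\in\Z,
\]
and let \(P=\id\) on \(\Sigma\). Outside \(\Sigma\) the map \(P\) is smooth and \(\abs{D^tP}\le C_t\varrho^{-t}\). It takes its values there in the \(\ell\)-skeleton of the grid, because at least \(d-\ell\) coordinates of \(x\) are at distance at least \(\varrho(x)\) from \(\Z+\frac12\). It maps every closed face into itself, and so, by degree theory, every \(\ell\)-face onto itself. We write \(P_r(x)=rP(x/r)\) and \(\varrho_r(x)=\varrho(x/r)\).

Given \(R\ge0\), the energy density of a map \(u\) at scale \(s\) is
\[
 e_s(u)=s^{-kp}\bigl(d_N(u,y_0)-R\bigr)_+^p+\sum_{i=1}^ks^{(i-k)p}\abs{\nabla^iu}^p.
\]
It is nonincreasing in \(s\).

\begin{propo}[Projection at one scale]\label{propProjection}
Let \(u\in W^{k,p}(\Omega,N)\), let \(Y\) be compact with \(Y^{15r}\subset\Omega\), and let \(\mathcal F\) be a family of at most five nonnegative Borel functions on \(\R^d\). There are Borel maps \(\Phi:\R^d\to\R^d\) and \(w:\R^d\to[1,\infty)\) such that the following holds for every \(r\)-cube \(Q\) and every \(F\in\mathcal F\).
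\begin{enumerate}[(i)]
\item\label{pi} One has \(\abs{\Phi-\id}\le2r\), and \(\Phi=\id\), \(w=1\) outside \(Y^{7r}\). Outside \(r\Sigma\), the map \(\Phi\) is smooth and \((r^{t-1}\abs{D^t\Phi})^{kp/t}\le w\le C\varrho_r^{-kp}\) for \(1\le t\le k\).
\item\label{pii} \(\int_Qw^{1+\varepsilon}\,F\circ\Phi\le C\int_{Q^{5r}}F\).
\item\label{piii} One has \(u\circ\Phi\in W^{k,p}(\Omega,N)\). Almost everywhere, \(\abs{D(u\circ\Phi)}^{kp}\le w\,\abs{Du}^{kp}\circ\Phi\) and \(e_s(u\circ\Phi)\le w\,e_s(u)\circ\Phi\) for all \(s\le r\).
\item\label{piv} If \(Q\) meets \(Y\) and \(\mathcal D_Q=r^{kp-d}\int_{Q^{5r}}e_r(u)\), then
\[
 \int_{Q\cap Y}\abs{D(u\circ\Phi)}^{kp}\le C\mathcal D_Q^{k-1}\int_{Q^{5r}}e_r(u).
\]
If \(kp\notin\N\) or \(p=1\), then \(d_N(u\circ\Phi,y_0)\le R+C\mathcal D_Q^{1/p}\) almost everywhere on \(Q\cap Y\).
\item\label{pv} On \(Y\) one has \(\Phi=\widehat\Phi\circ P_r\), where \(\widehat\Phi\) is smooth and \(\abs{\widehat\Phi-\id}\le r\). For \(x\in Q\cap Y\setminus r\Sigma\) and \(s\le r\),
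\[
 \inf_{B(\Phi(x),s)}F\le Cs^{-\ell}r^{\ell-d}\int_{Q^{5r}}F.
\]
\end{enumerate}
\end{propo}

We need the estimates on all cubes at once. They come from moving the vertices of the grid one at a time.

\begin{lemme}[Local choice of a perturbation]\label{lemSelection}
Let \(Y\) be compact. Let \(\Xi\) be a Borel map with \(\abs{\Xi-\id}\le1\), and let \(w\ge1\) be a Borel function with \(\int_Qw\le W\) for every \(1\)-cube \(Q\). Assume that \(\Xi=\id\) and \(w=1\) outside \(Y\). Given at most eight nonnegative Borel functions \(F\), there is a smooth map \(\Gamma\), equal to the identity outside \(Y^3\), such that \(\abs{\Gamma-\id}\le\frac18\), \(\abs{D^t\Gamma}\le C_t\) for \(t\ge1\), and, for all \(Q\) and \(F\),
\[
 \int_Qw\,F\circ\Gamma\circ\Xi\le CW\int_{Q^2}F.
\]
\end{lemme}

\begin{proof}
Let \(\varphi_a=\varphi(\cdot-a)\), \(a\in\Z^d\), be a smooth partition of unity with \(\supp\varphi\subset B(0,1)\). Set
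\[
 \Gamma(x)=x+\sum_{a\in\Z^d\cap Y^2}\varphi_a(x)z_a,
\]
where the \(z_a\) are independent and uniformly distributed in \(B(0,c)\). We take \(c\le\frac18\) so small that \(\Gamma-\id\) is \(\frac12\)-Lipschitz. Call \(X_{Q,F}\) the integral to be estimated. If \(x\in Y\), some \(a\in\Z^d\cap Y^2\) has \(\varphi_a(\Xi(x))\ge2^{-d}\), so the law of \(\Gamma(\Xi(x))\) has a bounded density. Outside \(Y\) we change variables by the diffeomorphism \(\Gamma\). This gives \(\Ex X_{Q,F}\le CW\int_{Q^2}F\).

There is \(L=L(d)\) such that each \(X_{Q,F}\) depends on at most \(L\) of the \(z_a\), and each \(z_a\) enters at most \(L\) of the \(X_{Q,F}\). We fix the \(z_a\) successively. By Markov's inequality, each can be chosen so that the conditional expectations it affects are multiplied by at most \(2L\). In the end \(X_{Q,F}\le(2L)^L\,\Ex X_{Q,F}\).
\end{proof}

\begin{proof}[Proof of proposition~\ref{propProjection}]
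By scaling, \(r=1\). Let \(\eta:\R^d\to[0,1]\) be smooth, equal to \(1\) on \(Y^3\) and to \(0\) outside \(Y^4\), with derivatives bounded by constants. Let \(c:\R\to\R\) be smooth, with \(c(t+1)=c(t)+1\), \(\abs{c(t)-t}\le\frac12\) and \(c=0\) on \([-\frac14,\frac14]\). Set \(S(x)=(c(x_1),\dots,c(x_d))\) and
\[
 \Xi_1=\id+\eta\,(S-\id),\qquad\Xi_2=\id+\eta\,(P-\id).
\]

We first apply lemma~\ref{lemSelection} to \(Y^4\), \(\Xi_1\) and the weight \(1\). The functions are those of \(\mathcal F\), together with \(e_1(u)\) and a detector of \(u\). This gives a smooth map \(\Phi_1=\Gamma_1\circ\Xi_1\) with bounded derivatives. By lemma~\ref{lemComposition}, \(u_1=u\circ\Phi_1\in W^{k,p}(\Omega,N)\) and \(\int_Qe_1(u_1)\le C\int_{Q^2}e_1(u)\).

Call a \emph{box} a product, in any order, of \(\ell\) intervals \([n,n+1]\) and \(d-\ell\) intervals \([n-\frac14,n+\frac14]\), with integers \(n\). Let \(O\) be the union of the boxes contained in \(Y^3\). On such a box \(B\), the map \(\Phi_1\) depends on \(\ell\) variables only. Hence so do \(u_1\) and its derivatives. By \eqref{kato} and lemma~\ref{lemSobolev} with \(n=\ell\),
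\begin{equation}\label{box}
 \int_B\abs{Du_1}^{kp}\le C\Bigl(\int_Be_1(u_1)\Bigr)^k,\qquad
 \norm{d_N(u_1,y_0)}_{L^\infty(B)}\le R+C\Bigl(\int_Be_1(u_1)\Bigr)^{1/p},
\end{equation}
the second inequality being valid when \(kp\notin\N\) or \(p=1\).

We next apply lemma~\ref{lemSelection} to \(Y^4\), \(\Xi_2\) and the weight equal to \(\varrho^{-(1+\varepsilon)kp}\) on \(Y^4\setminus\Sigma\) and to \(1\) elsewhere. The functions are \(F\circ\Phi_1\) for \(F\in\mathcal F\), \(e_1(u_1)\), \(\one_O\abs{Du_1}^{kp}\), and a detector of \(u_1\). We take this detector infinite where the almost everywhere inequalities on \(u_1\) fail. With the resulting \(\Gamma_2\), set \(\widehat\Phi=\Phi_1\circ\Gamma_2\) and \(\Phi=\widehat\Phi\circ\Xi_2\). Let \(w=C\varrho^{-kp}\) on \(Y^4\setminus\Sigma\), \(w=C\) on the rest of \(Y^7\), and \(w=1\) elsewhere.

For \(C\) large, \eqref{pi} and \eqref{pii} hold. Assertion \eqref{piii} follows from two applications of lemma~\ref{lemComposition}, since \(s^{i-k}\le s^{n-k}\) when \(s\le1\) and \(n\le i\).

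If \(x\in Q\cap Y\setminus\Sigma\), then \(\Gamma_2(P(x))\) lies within \(\frac18\) of the \(\ell\)-skeleton, hence in a box \(B\subset Y^3\cap Q^3\). Therefore
\[
 \int_{Q\cap Y}\abs{D(u\circ\Phi)}^{kp}\le C\int_{Q^2}\one_O\abs{Du_1}^{kp},
\]
and \eqref{box} gives \eqref{piv}. Finally, \(\Phi_1\) is Lipschitz and depends on \(\ell\) variables on \(B\). So it maps a subset of \(B\) of measure at least \(s^\ell/C\) into \(B(\Phi(x),s)\). Since \(\int_BF\circ\Phi_1\le C\int_{Q^5}F\), assertion \eqref{pv} follows.
\end{proof}

\section{Truncation of intrinsic Sobolev maps}\label{sectTruncation}

The following proposition restores both boundedness and the missing integrability, by changing the map on a small set.

\begin{propo}[Truncation]\label{propTruncation}
Assume \eqref{H}. Let \(\Omega'\Subset\Omega\subset\R^d\), \(u\in W^{k,p}(\Omega,N)\) and \(\eta>0\). There are \(v\in W^{k,p}(\Omega,N)\) and a Borel set \(Z\subset\Omega\) such that \(v=u\) outside \(Z\),
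\[
 \int_Z\Bigl(1+\sum_{i=0}^k\abs{\nabla^iv}^p\Bigr)\le\eta,
\]
the restriction of \(v\) to \(\Omega'\) takes its values in a compact set, and \(\iota\circ v\in W^{k,p}_{\mathrm{loc}}(\Omega',\R^\nu)\).
\end{propo}

\subsection{Overlaps of the projected regions}
Let \(r_j=2^{-j}\). Given finite sets \(A_j\subset\R^d\) and numbers \(T_j\ge0\), for \(j\ge1\), define recursively the sets of \emph{active} points and the normalized distances to them:
\[
 A_j^*=\{a\in A_j:\delta_i(a)>T_i\text{ for all }i<j\},\qquad\delta_j=\dist(\cdot,A_j^*)/r_j.
\]
Here \(\delta_j=\infty\) if \(A_j^*\) is empty. We set
\[
 Y_j=\{\delta_j\le T_j+6\},\qquad Z_j=\{\delta_j\le T_j+25\},\qquad\mathfrak n(y)=\#\{j:y\in Z_j\}.
\]

\begin{lemme}[Covering with random radii]\label{lemCovering}
Let \(L\ge1\) and \(\theta=1/(52L)\). If the \(T_j\) are independent and \(\Pb(T_j>t)=e^{-\theta t}\) for \(t\ge0\), then \(\Ex L^{\mathfrak n(y)}\le C\) for every \(y\in\R^d\), where \(C\) depends only on \(L\).
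\end{lemme}

\begin{proof}
The number \(\delta_j(y)\) is determined by \(T_1,\dots,T_{j-1}\). Let \(\tau\) be the first \(j\) such that \(T_j\ge\delta_j(y)+1\), with \(\tau=\infty\) if there is none. The exponential law has no memory. So, given \(T_1,\dots,T_{j-1}\) and given \(y\in Z_j\), the probability that \(T_j<\delta_j(y)+1\) is at most \(26\theta\). Hence \(\mathfrak n_1=\#\{j<\tau:y\in Z_j\}\) satisfies \(\Pb(\mathfrak n_1\ge n)\le(26\theta)^n\), and \(\Ex L^{\mathfrak n_1}\le2\).

If \(j>\tau\) and \(a\in A_j^*\), then \(\delta_\tau(a)>T_\tau\ge\delta_\tau(y)+1\), so that \(\abs{a-y}\ge r_\tau\). Thus \(y\in Z_j\) forces \(T_j\ge2^{j-\tau}-25\). Conditioning on \(\tau\) and on \(T_1,\dots,T_\tau\), we obtain
\[
 \Ex L^{\mathfrak n(y)}\le2L\prod_{n\ge1}\bigl(1+Le^{\theta(25-2^n)}\bigr).\qedhere
\]
\end{proof}

The function \(\mathfrak n\) governs the growth of integrals under successive projections.

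\begin{lemme}[Propagation of local estimates]\label{lemPropagation}
Let \(H_i,\dots,H_J\) be nonnegative Borel functions. Assume that for \(i<j\le J\) one has \(H_{j-1}\le H_j\) almost everywhere outside \(Y_j^{7r_j}\), and
\begin{equation}\label{localgrowth}
 \int_QH_{j-1}\le C_0\int_{Q^{5r_j}}H_j\qquad\text{for every \(r_j\)-cube \(Q\) meeting }Y_j^{7r_j}.
\end{equation}
Then, with \(C_1=1+12^dC_0\), every closed set \(S\) satisfies \(\int_SH_i\le\int_{S^{6r_i}}C_1^{\mathfrak n}H_J\).
\end{lemme}

\begin{proof}
If \(Q\) meets \(Y_j^{7r_j}\), then \(\delta_j\le T_j+19\) on \(Q^{5r_j}\). A point lies in at most \(12^d\) of the sets \(Q^{5r_j}\). Hence for a weight \(\psi\ge0\) we have \(\int\psi H_{j-1}\le\int\psi'H_j\), where
\[
 \psi'(y)=C_1^{\one_{\{\delta_j\le T_j+19\}}(y)}\sup_{\abs{x-y}\le6r_j}\psi(x).
\]
We iterate from \(j=i+1\) to \(J\), starting with \(\psi=\one_S\). The shifts that follow step \(j\) add up to at most \(6r_j\). So step \(j\) contributes a factor \(C_1\) to the final weight only at points of \(Z_j\), and the final weight vanishes outside \(S^{6r_i}\).
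\end{proof}

\subsection{Proof of proposition~\ref{propTruncation}}
Let \(C_0\) be twice the constant of proposition~\ref{propProjection}, let \(C_1\) be as above, and let \(\theta\) correspond to \(L=C_1^{8d}\). These numbers depend only on \(d\), \(k\) and \(p\), as do the constants \(c\) and \(C\) below.

\medbreak
\noindent\emph{Step 1: stopping cubes.}
Choose \(\rho>0\) such that \(E=(\Omega')^\rho\) satisfies \(E^\rho\subset\Omega\). Take cutoffs \(\chi_0,\dots,\chi_k\in C^\infty_c(\Omega,[0,1])\) with \(\chi_0=1\) on \(E^\rho\) and \(\chi_{i+1}=1\) on \(\supp\chi_i\). Set \(h_i=c_i\chi_i\sum_{n=0}^i\abs{\nabla^nu}\). By \eqref{kato}, for suitable numbers \(c_i\ge1\), these compactly supported \(L^p\) functions satisfy \(\abs{Dh_i}\le h_{i+1}\) on \(\R^d\) for \(i<k\). Moreover \(h_i\ge\abs{\nabla^iu}\) on \(E^\rho\).

Let \(\mu=h_k^p\,dx\) and \(\gamma=d-kp+\frac p2\in(0,d)\). Let \(\Lambda\ge1+\mu(\R^d)+\norm{h_0}_{L^1}^p\) be a large parameter. For \(x\in E\), let \(j(x)\) be the first \(j\ge1\) with \(\mu(B(x,r_j))>\Lambda r_j^\gamma\). Let \(G\) be the set of \(x\in E\) for which there is none; there we put \(r_{j(x)}=0\). For \(x\in E\) and \(s>0\) with \(s\ge r_{j(x)}\), we then have
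\begin{equation}\label{morrey}
 \mu(B(x,s))\le C\Lambda s^\gamma.
\end{equation}

We claim that there is \(R=C\Lambda^{1/p}\) such that, for the same \(x\) and \(s\),
\begin{equation}\label{lower}
 \fint_{B(x,s)}h_0\le R,\qquad\fint_{B(x,s)}\bar h_i^p\le C\Lambda s^{(\frac12-i)p}\quad(0\le i\le k),
\end{equation}
where \(\bar h_0=(h_0-R)_+\) and \(\bar h_i=h_i\) for \(i\ge1\). The case \(i=k\) is \eqref{morrey}. Assume the case \(i+1\). By Poincar\'e's inequality, \(C\Lambda^{1/p}s^{1/2-i}\) bounds the mean \(L^p\) oscillation of \(h_i\) on \(B(x,s)\). It also bounds the difference between the averages of \(h_i\) on \(B(x,s)\) and \(B(x,2s)\). If \(i\ge1\), we sum these differences up to infinite scale, where the averages vanish. If \(i=0\), we sum them up to scale \(1\), and we use that \(\bar h_0\le\abs{h_0-\fint h_0}\). This proves \eqref{lower}.

We use this value of \(R\) in \(e_s\), and we set \(f_s=\sum_{i=0}^ks^{(i-k)p}\bar h_i^p\). Then \(e_s(u)\le f_s\) on \(E^\rho\).

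On \(G\), the map already has the properties we want. By \eqref{lower}, \(d_N(u,y_0)\le R\) almost everywhere on \(G\). Moreover \(h_1\) is bounded by a multiple of the Riesz potential of order \(k-1\) of \(h_k\). We split this potential at radius \(s\), as in Hedberg \cite{hedberg}, and get almost everywhere on \(G\)
\[
 h_1\le C\bigl(s^{k-1}\mathcal Mh_k+\Lambda^{1/p}s^{-1/2}\bigr)\qquad\text{for all }s>0,
\]
where \(\mathcal M\) is the maximal operator. Hence \(h_1\le C\Lambda^{1/p}(\mathcal Mh_k)^{1/(2k-1)}\) on \(G\). Since \(\mathcal Mh_k\) is in weak \(L^p\) and \(k<2k-1\), it follows that \(\int_Gh_1^{kp}<\infty\).

For \(j=1,2,\dots\), choose a maximal set \(A_j\subset\{x\in E:j(x)=j\}\) such that the cubes \(B(a,r_j)\), \(a\in A_j\), are disjoint from each other and from those chosen before. Let \(A=\bigcup_jA_j\), write \(r_a=r_{j(a)}\), and set \(S_\Lambda=\bigcup_{a\in A}B(a,r_a)\). Then
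\begin{equation}\label{packing}
 \Lambda\sum_{a\in A}r_a^d\le\Lambda\sum_{a\in A}r_a^\gamma\le\mu(S_\Lambda).
\end{equation}
As \(\Lambda\to\infty\), we thus have \(\abs{S_\Lambda}\to0\), \(\mu(S_\Lambda)\to0\) and \(\sup_ar_a\to0\). If \(A\) is empty we take \(v=u\), so we assume that it is not.

Every \(y\in E\setminus G\) lies within \(2r_a\) of some \(a\in A\). Either \(a\) is active, or \(\delta_i(a)\le T_i\) for some \(i<j(a)\). In both cases, whatever the numbers \(T_j\),
\begin{equation}\label{covered}
 \text{for every }y\in E\setminus G\text{ there is }j\text{ with }\delta_j(y)\le T_j+2.
\end{equation}

\medbreak
\noindent\emph{Step 2: choice of the radii.}
Let the \(T_j\) be random as in lemma~\ref{lemCovering}. Set
\[
 \omega=C_1^{\mathfrak n},\qquad Z=\bigcup_jZ_j,\qquad F=\sup_j\one_{Z_j}f_{r_j}.
\]
For \(a\in A\), set \(B_a=\bar B(a,(T_{j(a)}+25)r_a)\) and \(I_a=\int_{B_a}\omega f_{r_a}\). We write \(\norm{\cdot}_q\) for the norm in \(L^q(\Pb)\).

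By \eqref{lower}, \(\int_{B(a,tr_a)}f_{r_a}\le Ct^{d+p}\Lambda r_a^\gamma\) for \(t\ge1\). The inequalities of Minkowski and H\"older and lemma~\ref{lemCovering} give
\begin{equation}\label{Ia}
\begin{split}
 \norm{I_a}_{4d}&\le\int\norm{\omega(y)}_{8d}\,\Pb(y\in B_a)^{\frac1{8d}}f_{r_a}(y)\,dy\\
 &\le C\int e^{-c\abs{y-a}/r_a}f_{r_a}(y)\,dy\le C\Lambda r_a^\gamma\le C\mu(B(a,r_a)).
\end{split}
\end{equation}
Summing over \(a\) and using \eqref{packing}, we get
\begin{equation}\label{expect}
 \Ex\Bigl(\Lambda\abs Z+\int\omega F\Bigr)\le C\mu(S_\Lambda).
\end{equation}

We also need a local bound. If \(a\) is active, the supremum defining \(F\) on \(B_a\) can be restricted to \(r_j\le r_a\), since \(f_s\) is nonincreasing in \(s\). Hence \(\int_{B_a}\omega F\le V_a\), where, for every \(a\in A\),
\[
 V_a=\sum_{b\in A,\ r_b\le r_a}\one_{\{B_a\cap B_b\ne\emptyset\}}I_b.
\]
The event in this sum has probability at most \(Ce^{-c\abs{a-b}/r_a}\). The cubes \(B(b,r_b)\) are disjoint. So by H\"older's inequality, \eqref{Ia} and \eqref{morrey},
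\[
 \norm{V_a}_{2d}\le C\sum_{r_b\le r_a}e^{-c\abs{a-b}/r_a}\mu(B(b,r_b))\le C\int e^{-c\abs{x-a}/r_a}\,d\mu(x)\le C\Lambda r_a^\gamma.
\]
Thus \(\Ex\sum_a(r_a^{kp-d}V_a)^{2d}\le C\Lambda^{2d}\sum_ar_a^{pd}<\infty\). It follows that almost surely
\begin{equation}\label{Dfinite}
 \mathcal D:=\sup_{a\text{ active}}r_a^{kp-d}\int_{B_a}\omega F<\infty,\qquad\int_E\omega\,(1+\one_Gh_1^{kp})<\infty,
\end{equation}
where the second assertion comes directly from lemma~\ref{lemCovering}.

Finally, \(\Ex\sum_{A_j\ne\emptyset}(T_j+25)r_j\le C\sup_ar_a\). For \(\Lambda\) large, Markov's inequality and \eqref{expect} let us fix numbers \(T_j\) for which \eqref{Dfinite} holds and
\begin{equation}\label{small}
 \Lambda\abs Z+\int\omega F\le C\mu(S_\Lambda),\qquad\sum_{A_j\ne\emptyset}(T_j+25)r_j\le\rho.
\end{equation}
In particular \(Y_j^{15r_j}\subset Z_j\subset E^\rho\). There is no more randomness from here on.

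We also fix a nondecreasing function \(\Theta\) with \(\Theta(0)=0\), \(\Theta(t)/t\to\infty\) as \(t\to\infty\), \(\Theta(st)\le s^{1+\varepsilon}\Theta(t)\) for \(s\ge1\), and \(\int\omega\,\Theta(F)<\infty\). To obtain it, take a nondecreasing unbounded \(\phi\ge1\) with \(\int\omega F\phi(F)<\infty\), and set \(\Theta(t)=t\inf_{\tau>0}\phi(\tau)\max(1,(t/\tau)^\varepsilon)\).

\medbreak
\noindent\emph{Step 3: finitely many scales.}
Fix \(J\). We construct maps \(\Phi_J,\dots,\Phi_1\) in this order, from fine to coarse scales, and we write
\[
 \Psi_j=\Phi_J\circ\dots\circ\Phi_{j+1},\qquad u_j=u\circ\Psi_j,\qquad\Psi_J=\id.
\]
We start from \(F_J=F\) and the exceptional set \(X_J=\R^d\setminus G\), and we put
\[
 b_j=\one_{\Omega\setminus X_j}\abs{Du_j}^{kp},\qquad W_J=\{y\in E\setminus G:\delta_j(y)>T_j+2\text{ for all }j\le J\}.
\]
We obtain \(\Phi_j\) and \(w_j\) from proposition~\ref{propProjection}, applied to \(u_j\), \(Y_j\) and \(r_j\). The family \(\mathcal F\) consists of
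\[
 F_j,\qquad\Theta(F_j),\qquad b_j,\qquad\one_{W_J}\circ\Psi_j,
\]
and the indicator of the negligible set on which the almost everywhere statements already proved for \(u_j\) fail. The last choice lets us compose these statements with \(\Phi_j\). We then set
\[
 F_{j-1}=w_j\,F_j\circ\Phi_j,\qquad X_{j-1}=\Phi_j^{-1}(X_j)\setminus Y_j.
\]
Note that \(\abs{\Psi_{j-1}-\id}\le4r_j\). By \eqref{pii}, the three families \((F_j)\), \((\Theta(F_j))\) and \((\one_{W_J}\circ\Psi_j)\) satisfy the assumptions of lemma~\ref{lemPropagation}.

We claim that for almost every \(x\) and every \(i\),
\begin{equation}\label{invariant}
 \Psi_j(x)\in Z_i\quad\Longrightarrow\quad e_{r_i}(u_j)(x)\le F_j(x).
\end{equation}
This is true for \(j=J\). In passing from \(j\) to \(j-1\), nothing changes outside \(Y_j^{7r_j}\). If \(x\in Y_j^{7r_j}\), then \(\Psi_{j-1}(x)\in Z_j\). As \(e_s\) is nonincreasing in \(s\), it is then enough to treat \(i\ge j\), and for these \(i\) the claim follows from \eqref{piii}.

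Let \(Q\) be an \(r_j\)-cube meeting \(Y_j\). Then \(Q^{11r_j}\subset B_a\) for some \(a\in A_j^*\), and \(\Psi_j(Q^{5r_j})\subset Z_j\). By \eqref{invariant} and lemma~\ref{lemPropagation},
\[
 \int_{Q^{5r_j}}e_{r_j}(u_j)\le\int_{Q^{5r_j}}F_j\le\int_{B_a}\omega F\le\mathcal Dr_j^{d-kp}.
\]
So \(\mathcal D_Q\le\mathcal D\) in \eqref{piv}, at every scale and for every \(J\). This has two consequences.

First, by induction, \(d_N(u_j,y_0)\le R+C\mathcal D^{1/p}\) almost everywhere outside \(X_j\) if \(kp\notin\N\) or \(p=1\). In the remaining case of \eqref{H}, \(N\) itself is bounded.

Second, by \eqref{piii},
\[
 b_{j-1}\le\one_{Y_j}\abs{Du_{j-1}}^{kp}+w_j\,b_j\circ\Phi_j.
\]
So by \eqref{pii} and \eqref{piv}, the family \(H_j=b_j+\mathcal D^{k-1}F_j\) satisfies the assumptions of lemma~\ref{lemPropagation} with the same constant \(C_0\).

Write \(v_J=u_0\), and let \(X^J\) and \(F^J\) be the set \(X_0\) and the function \(F_0\) obtained for this \(J\). Lemma~\ref{lemPropagation} gives the following bounds, whose right-hand sides are finite and independent of \(J\):
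\begin{equation}\label{bounds}
\begin{gathered}
 \int F^J\le\int\omega F,\qquad\int\Theta(F^J)\le\int\omega\,\Theta(F),\\
 \int_{\Omega\setminus X^J}\abs{Dv_J}^{kp}\le\int_G\omega h_1^{kp}+\mathcal D^{k-1}\int\omega F.
\end{gathered}
\end{equation}

Outside \(Z\) we have \(v_J=u\). Moreover \(\Psi_0(Z)\subset Z\). Indeed, either all the \(\Phi_j\) fix \(x\), or the first \(j\) with \(x\in Y_j^{7r_j}\) gives \(\Psi_0(x)\in Z_j\). So by \eqref{invariant},
\begin{equation}\label{onZ}
 1+\sum_{i=0}^k\abs{\nabla^iv_J}^p\le C(\Lambda+F^J)\qquad\text{almost everywhere on }Z.
\end{equation}

It remains to see that \(X^J\cap\Omega'\) is small. Let \(x\) belong to this set and let \(y=\Psi_0(x)\). Then \(y\in E\) by \eqref{small}, and \(y\notin G\). For each \(j\le J\), the point \(\Phi_{j-1}\circ\dots\circ\Phi_1(x)\) is outside \(Y_j\) and within \(4r_j\) of \(y\). Hence \(y\in W_J\). By \eqref{covered} the sets \(W_J\) decrease to the empty set. Lemma~\ref{lemPropagation} and \eqref{Dfinite} therefore give
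\[
 \abs{X^J\cap\Omega'}\le\int_{W_J}\omega\longrightarrow0\qquad\text{as }J\to\infty.
\]

\medbreak
\noindent\emph{Step 4: passage to the limit.}
By \eqref{bounds} and \eqref{onZ}, lemma~\ref{lemClosure} applies to \((v_J)\). The limit \(v\) equals \(u\) outside \(Z\), and by \eqref{small}
\[
 \int_Z\Bigl(1+\sum_{i=0}^k\abs{\nabla^iv}^p\Bigr)\le C\mu(S_\Lambda).
\]
This is at most \(\eta\) when \(\Lambda\) is large. Along a subsequence, \(v_J\to v\), \(Dv_J\to Dv\) and \(\one_{X^J}\to0\) almost everywhere in \(\Omega'\). Thus \(v\) is bounded on \(\Omega'\), and \(\abs{Dv}\in L^{kp}(\Omega')\) by Fatou's lemma and \eqref{bounds}. Since \(N\) is complete, lemma~\ref{lemReturn} concludes the proof.\qed

\section{Strong density}\label{sectDensity}

\subsection{Density of bounded maps}

\begin{thm}[Density of the embedded space]\label{thmBounded}
Assume \eqref{H}. Then \(W^{k,p}_b(M,N)\) is strongly dense in \(W^{k,p}(M,N)\). If \(M\) has no boundary, the approximations can be chosen to agree with the given map outside sets whose measure tends to zero.
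\end{thm}

\begin{proof}
Let \(u\in W^{k,p}(M,N)\). Let \(\widetilde M\) be \(M\), or its double if \(\partial M\ne\emptyset\). In the latter case, take diffeomorphisms \(\phi_t\) of \(\widetilde M\) that tend smoothly to the identity and send \(M\) into its interior. By the chain rule, Lusin's theorem and uniform integrability, \(u\circ\phi_t\to u\) strongly. We may thus assume that \(u\) is of class \(W^{k,p}\) on a neighborhood of \(M\) in \(\widetilde M\).

Embed \(\widetilde M\) in \(\R^d\) with \(d>kp\), and let \(\pi\) be the Euclidean nearest point projection onto \(\widetilde M\). Then \(U=u\circ\pi\in W^{k,p}(\Omega,N)\) for some neighborhood \(\Omega\) of \(M\). Fix an open set \(\Omega'\) with \(M\subset\Omega'\Subset\Omega\).

For small \(z\in\R^d\) and \(x\in M\), let \(\psi_z(x)=x+z^\perp(x)\), where \(z^\perp(x)\) is the component of \(z\) normal to \(\widetilde M\) at \(x\). Then \(U\circ\psi_z=u\). The map \((x,z)\mapsto\psi_z(x)\) is a submersion, so
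\[
 \iint F(\psi_z(x))\,dx\,dz\le C\int_{\Omega'}F\qquad\text{for every }F\ge0.
\]
With lemma~\ref{lemComposition}, this gives a \emph{slicing principle}: if \(v_n\to U\) strongly on \(\Omega'\), then along a subsequence \(v_n\circ\psi_z\to u\) strongly for almost every small \(z\).

Apply this to the maps \(v_n\) and the sets \(Z^{(n)}\) given by proposition~\ref{propTruncation} with \(\eta=2^{-n}\). The derivatives of \(v_n\) and \(U\) agree almost everywhere outside \(Z^{(n)}\) \cite[\S1]{c1}, so \(v_n\to U\) strongly. For almost every \(z\), the maps \(v_n\circ\psi_z\) belong to \(W^{k,p}_b(M,N)\) and equal \(u\) outside \(\psi_z^{-1}(Z^{(n)})\), whose measure tends to zero.
\end{proof}

\subsection{Density of smooth maps}
If \(kp\ge m\) and \eqref{H} holds, lemmas~\ref{lemSobolev} and~\ref{lemReturn} show that \(W^{k,p}=W^{k,p}_b\), and smooth maps are dense by the argument of Schoen and Uhlenbeck \cite{su}. We consider the other case. Let \(M^j\) be the \(j\)-skeleton of a smooth triangulation of \(M\).

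\begin{thm}[Density of smooth maps]\label{thmSmooth}
Assume \eqref{H} and \(kp<m\). The following statements are equivalent.
\begin{enumerate}[(a)]
\item \(C^\infty(M,N)\) is strongly dense in \(W^{k,p}(M,N)\).
\item Every continuous map from \(M^{\lfloor kp\rfloor}\) to \(N\) extends continuously to \(M\).
\end{enumerate}
If \(M\) is a ball, they are equivalent to \(\pi_{\lfloor kp\rfloor}(N)\simeq\{0\}\).
\end{thm}

Statement (b) implies that \(\pi_\ell(N)\) is trivial, as one sees with a map that is constant outside one \(\ell\)-simplex. When \(\pi_\ell(N)\) is trivial, two maps on an \(\ell\)-dimensional complex are homotopic as soon as they are homotopic on its \((\ell-1)\)-skeleton. This gives the assertion about the ball.

\begin{proof}[Proof that \textup{(b)} implies \textup{(a)}]
By theorem~\ref{thmBounded} we may assume that \(u\in W^{k,p}_b(M,N)\). We keep the notation of its proof, and we identify \(N\) with \(\iota(N)\). By the slicing principle, it suffices to approximate \(U\) on \(\Omega'\).

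We can take \(\Omega'\Subset\Omega_1\Subset\Omega_2\Subset\Omega\), where \(\Omega_1\) deformation retracts onto \(M\). Let \(K\subset N\) be a compact set containing the values of \(U\). Let \(v\in W^{k,p}\cap L^\infty(\R^d,\R^\nu)\) be compactly supported and equal to \(U\) near \(\bar\Omega_2\). Choose \(\kappa>0\) and \(\Pi\in C^\infty_c(\R^\nu,\R^\nu)\) such that \(\Pi\) is the nearest point projection onto \(N\) on the \(2\kappa\)-neighborhood of \(K\).

\medbreak
\noindent\emph{Step 1: maps that are smooth outside \(r\Sigma\).}
The function \(F=(\mathcal M\abs{Dv})^{kp}\) is integrable. Choose a nondecreasing superlinear \(\Theta\) with \(\Theta(F)\in L^1\). For small numbers \(\kappa_0\) and \(r\), set
\[
 \mathcal B=\Bigl\{x:\int_{B(x,10r)}F\ge\kappa_0r^{d-kp}\Bigr\},\qquad Y=\mathcal B^{5r}.
\]
By Vitali's covering lemma, \(\abs{Y^{15r}}\le Cr^{kp}\), with \(C\) independent of \(r\).

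Let \(c>0\) be a small constant and let \(0<t<cr\). Take a smooth \(\vartheta\) with values in \([t,cr]\), equal to \(t\) on \(\mathcal B\) and to \(cr\) outside \(\mathcal B^r\), such that \(\abs{D^j\vartheta}\le C_jcr^{1-j}\). With a mollifier \(\varphi\) supported in \(B(0,1)\), define the smooth map
\[
 \tilde v(x)=\int v(x+\vartheta(x)y)\varphi(y)\,dy.
\]
For maps with values in \(\R^\nu\), write \(\hat e(f)=r^{-kp}\sum_{i=1}^k(a_i^p+a_i^{kp/i})\), where \(a_i=r^i\abs{D^if}\). Let \(\Phi\) and \(w\) be given by proposition~\ref{propProjection} for a constant map on a large cube, the set \(Y\), and the functions \(F\), \(\Theta(F)\) and \(\hat e(\tilde v)\).

By Poincar\'e's inequality, for \(y\) near \(\bar\Omega_2\),
\[
 \dist(\tilde v(y),K)^{kp}\le C\vartheta(y)^{kp}\inf_{B(y,\vartheta(y))}F.
\]
We bound the right-hand side in three cases.
\begin{itemize}
\item If \(y\notin\mathcal B^r\), it is at most \(C\kappa_0\), by the definition of \(\mathcal B\).
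\item If \(y\in\Phi(Y\setminus r\Sigma)\) and \(y\notin\mathcal B\), it is at most \(C\kappa_0\), by \eqref{pv} for \(F\) and because \(\ell\le kp\).
\item If \(y\in\Phi(Y\setminus r\Sigma)\cap\mathcal B\), then \eqref{pv} for \(\Theta(F)\) gives \(\inf_{B(y,t)}F=o(t^{-\ell})\) as \(t\to0\), at a rate that does not depend on \(y\) or \(\Phi\).
\end{itemize}
We choose \(\kappa_0\) small, and then \(t\) small depending on \(r\). For \(x\in\Omega_2\setminus r\Sigma\) we obtain
\begin{equation}\label{close}
 \dist(\tilde v(y),K)\le\kappa\quad\text{if }x\in Y\text{ and }y=\Phi(x),\text{ or if }x\notin Y\text{ and }\abs{y-x}\le2r.
\end{equation}
So \(f_r=\Pi\circ\tilde v\circ\Phi\) maps \(\Omega_2\setminus r\Sigma\) smoothly into a fixed compact subset of \(N\). By \eqref{pi} it is of class \(W^{k,p}\).

We show that \(f_r\to v\) in \(W^{k,p}(\Omega_2)\). Outside \(Y^{7r}\), the map \(f_r\) is the composition of \(\Pi\) with an ordinary mollification of \(v\), and this composition converges to \(v\).

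To estimate \(f_r\) on \(Y^{7r}\), note that \(a^{kp/i}\le a^p+a^{kp/n}\) for \(n\le i\le k\). The chain rule thus gives \(\hat e(f\circ\Phi)\le Cw\,\hat e(f)\circ\Phi\). It gives the same inequality, with a constant weight, for the diffeomorphisms \(x\mapsto x+\vartheta(x)y\). It also gives \(\hat e(\Pi\circ f)\le C\hat e(f)\), as one checks by distinguishing whether \(\max_ia_i\le1\). By \eqref{pii} and Jensen's inequality,
\[
 \int_{Y^{7r}}\hat e(f_r)\le C\int_{Y^{15r}}\hat e(v).
\]
Since \(\abs{Y^{15r}}\le Cr^{kp}\), H\"older's inequality yields
\[
 r^{(i-k)p}\int_{Y^{15r}}\abs{D^iv}^p\le C\Bigl(\int_{Y^{15r}}\abs{D^iv}^{kp/i}\Bigr)^{i/k}.
\]
As \(D^iv\in L^{kp/i}\), it follows that \(\int_{Y^{7r}}\hat e(f_r)\to0\). Hence \(f_r\to U\) strongly.

\medbreak
\noindent\emph{Step 2: removal of the singularities.}
Fix a small \(r\). Let \(\mathcal K'\) and \(\mathcal K\) be the complexes of \(r\)-cubes meeting \(\bar\Omega'\) and \(\bar\Omega_1\), so that \(\mathcal K'\subset\Omega_1\subset\mathcal K\subset\Omega_2\). Since \(P_r\) maps every \(\ell\)-face onto itself, \eqref{close} shows that \(g_0=\Pi\circ\tilde v\circ\widehat\Phi\) maps a neighborhood of the \(\ell\)-skeleton \(\mathcal K^\ell\) into \(N\).

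The inclusion \(\mathcal K'\subset\mathcal K\) is homotopic to a composition of cellular maps \(a:\mathcal K'\to M\) and \(b:M\to\mathcal K\). By (b), the restriction of \(g_0\circ b\) to \(M^\ell\) extends to \(M\). Composing this extension with \(a\) and smoothing, we get a smooth map \(g_1\) from a neighborhood of \(\mathcal K'\) to \(N\). By cellular approximation it is homotopic to \(g_0\) on the \((\ell-1)\)-skeleton of \(\mathcal K'\), and therefore on its \(\ell\)-skeleton. Let \(g_s\) be a smooth homotopy defined near this \(\ell\)-skeleton.

On \(\Omega'\setminus r\Sigma\) we concatenate smoothly the three homotopies
\[
 \Pi\circ\tilde v\circ\bigl((1-s)\Phi+s\,\widehat\Phi\circ P_r\bigr),\qquad g_s\circ P_r,\qquad g_1\circ\bigl((1-s)P_r+s\id\bigr).
\]
The first takes its values in \(N\) by \eqref{close} and \eqref{pv}. We obtain a homotopy \(H\) from \(f_r\) to \(g_1\), with values in a compact subset of \(N\), such that \(\abs{\partial_s^iD^jH}\le C_r\varrho_r^{-j}\) for \(i+j\le k\).

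Let \(\chi:\R\to[0,1]\) be smooth, equal to \(1\) near \(0\) and to \(0\) on \([1,\infty)\). The maps
\[
 x\longmapsto H\bigl(\chi(n\varrho_r(x)),x\bigr)
\]
equal \(g_1\) near \(r\Sigma\), so they are smooth. They equal \(f_r\) where \(\varrho_r\ge1/n\). Their derivatives of order \(j\le k\) are bounded by \(C_r\varrho_r^{-j}\in L^p\), uniformly in \(n\). They thus converge strongly to \(f_r\) on \(\Omega'\).
\end{proof}

\begin{proof}[Proof that \textup{(a)} implies \textup{(b)}]
We first show that \(\pi_\ell(N)\) is trivial, as in \cite{c2}. Let \(\phi:\mathbb S^\ell\to N\) be smooth and constant on an open set. On \(\mathbb S^m\subset\R^{\ell+1}\times\R^{m-\ell}\), the map \(\phi(x'/\abs{x'})\) is of class \(W^{k,p}_b\) and is constant on a ball. It can therefore be transplanted to a map \(u\) on \(M\) that is constant outside a coordinate ball.

Let smooth maps \(u_n\) converge strongly to \(u\). By Fubini's theorem, there are a subsequence and an \(\ell\)-sphere \(S\) in the coordinate ball with the following properties. The map \(u\) is smooth near \(S\), its restriction to \(S\) represents \(\phi\), and on \(S\) we have \(u_n\to u\) almost everywhere and \(\abs{\nabla^iu_n}\to\abs{\nabla^iu}\) in \(L^p\).

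By \eqref{H} and lemma~\ref{lemSobolev}, the sets \(u_n(S)\) lie in a fixed compact set. The same lemma, with \(g_0=0\), shows that for each small \(r\) and all large \(n\), \(\int_B\abs{Du_n}^\ell\le Cr^\ell\) on every ball \(B\subset S\) of radius \(r\). The averages of \(\iota\circ u_n\) on balls of radius at most \(r\) then stay close to \(\iota(N)\), as in \cite{su}. Those of radius \(r\) converge uniformly to the averages of \(\iota\circ u\). So \(u_n\) and \(u\) are homotopic on \(S\) for large \(n\), and \(\phi\) is homotopic to a constant.

Now let \(f:M^\ell\to N\) be continuous. With \(M\subset\R^d\), take a fine grid, translated so that \(\int_M\varrho_r^{-kp}<\infty\) and the singular set of \(P_r\) misses \(M^{\ell-1}\) and meets \(M\) in an \(\mathcal H^{m-1}\)-negligible set. Let \(\mathcal K\) be the union of the cubes meeting \(M\), and let \(a:\mathcal K\to M\) be a cellular map homotopic to a retraction. Let \(g\) be smooth near \(\mathcal K^\ell\) and homotopic to \(f\circ a\) on \(\mathcal K^\ell\). Then \(u=g\circ P_r\) belongs to \(W^{k,p}_b(M,N)\) and is smooth near \(M^{\ell-1}\). By cellular approximation, it is homotopic to \(f\) on \(M^{\ell-1}\).

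Let smooth maps \(u_n\) converge strongly to \(u\). Consider a generic copy of \(M^{\ell-1}\), obtained by a small isotopy. Along a subsequence, \(u_n\to u\) almost everywhere on its \((\ell-1)\)-simplices, and the functions \(\abs{\nabla^iu_n}\) are bounded in \(L^p\) there. By lemma~\ref{lemSobolev}, \(\abs{Du_n}\) is bounded in \(L^{kp}\) on these simplices. Since \(kp>\ell-1\), the convergence is uniform. Hence for large \(n\), the maps \(f\) and \(u_n\) are homotopic on \(M^{\ell-1}\), and thus on \(M^\ell\). The homotopy extension property shows that \(f\) extends to \(M\).
\end{proof}

\subsection{The excluded exponents}
The next example adapts to higher orders the obstruction found for \(k=1\) in \cite{bpv2}.

\begin{propo}[Necessity of assumption \eqref{H}]\label{propCounter}
Let \(p>1\) and \(kp=\ell\in\N\), and let \(M\) be the unit ball of \(\R^m\) with \(m\ge\ell\). There is a complete metric on \(N=\R^\ell\) for which \(W^{k,p}_b(M,N)\) is not strongly dense in \(W^{k,p}(M,N)\). In particular, smooth maps are not dense.
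\end{propo}

\begin{proof}
We use Euclidean norms. Take a metric that equals \(dt^2+e^{-2t}g_{\mathbb S^{\ell-1}}\) at the points \(e^t\sigma\) with \(t\ge0\) and \(\sigma\in\mathbb S^{\ell-1}\). For \(x=(x',x'')\in\R^\ell\times\R^{m-\ell}\), set
\[
 \lambda=\frac1{\log(3/\abs{x'})},\qquad\sigma=\frac{x'}{\abs{x'}},\qquad u=\frac\sigma\lambda.
\]
Identify \(u^*TN\) isometrically with \(\R\oplus\sigma^*T\mathbb S^{\ell-1}\). Then \(Du=(-D\log\lambda,\lambda D\sigma)\), and the connection differs from the product connection by a term with coefficient \(\lambda D\sigma\). By induction, \(\abs{\nabla^iu}\le C\lambda\abs{x'}^{-i}\) for \(1\le i\le k\). Since \(p>1\), it follows that \(u\in W^{k,p}(M,N)\).

Suppose that maps \(v_n\in W^{k,p}_b(M,N)\) converge strongly to \(u\). Pass to a subsequence and to a generic slice \(x''=\text{const}\), and let \(B_r=\{\abs{x'}<r\}\) in this slice. By lemma~\ref{lemSobolev},
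\[
 \limsup_{n\to\infty}\int_{B_r}\abs{Dv_n}^\ell\le C\Bigl(\sum_{i=1}^kr^{ip-\ell}\int_{B_r}\abs{\nabla^iu}^p\Bigr)^k,
\]
and the right-hand side tends to \(0\) with \(r\).

For almost every \(r\), the same lemma in dimension \(\ell-1\) shows that a subsequence converges uniformly to \(u\) on \(\partial B_r\). Let \(\alpha\) be a smooth \(\ell\)-form of integral \(1\) supported in the unit ball of \(N\). For large \(n\), the restriction of \(v_n\) to \(\partial B_r\) has degree one around this ball. As \(v_n\) is bounded and of class \(W^{1,\ell}\), Stokes' formula gives
\[
 1=\int_{B_r}v_n^*\alpha\le C\int_{B_r}\abs{Dv_n}^\ell.
\]
For small \(r\) this is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bartal} Y. Bartal, \emph{Probabilistic approximation of metric spaces and its algorithmic applications}, 37th Annual Symposium on Foundations of Computer Science, IEEE, 1996, 184--193.

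\bibitem{bethuel} F. Bethuel, \emph{The approximation problem for Sobolev maps between two manifolds}, Acta Math. \textbf{167} (1991), 153--206.

\bibitem{bpv1} P. Bousquet, A. C. Ponce and J. Van Schaftingen, \emph{Strong density for higher order Sobolev spaces into compact manifolds}, J. Eur. Math. Soc. \textbf{17} (2015), 763--817.

\bibitem{bpv2} P. Bousquet, A. C. Ponce and J. Van Schaftingen, \emph{Density of bounded maps in Sobolev spaces into complete manifolds}, Ann. Mat. Pura Appl. \textbf{196} (2017), 2261--2301.

\bibitem{bpv3} P. Bousquet, A. C. Ponce and J. Van Schaftingen, \emph{Generic topological screening and approximation of Sobolev maps}, preprint, 2025.

\bibitem{brezisli} H. Brezis and Y. Li, \emph{Topology and Sobolev spaces}, J. Funct. Anal. \textbf{183} (2001), 321--369.

\bibitem{c1} A. Convent and J. Van Schaftingen, \emph{Intrinsic colocal weak derivatives and Sobolev spaces between manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{16} (2016), 97--128.

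\bibitem{c2} A. Convent and J. Van Schaftingen, \emph{Higher order weak differentiability and Sobolev spaces between manifolds}, arXiv:1702.07171.

\bibitem{detaille} A. Detaille, \emph{A complete answer to the strong density problem in Sobolev spaces with values into compact manifolds}, arXiv:2305.12589.

\bibitem{ff} H. Federer and W. H. Fleming, \emph{Normal and integral currents}, Ann. of Math. \textbf{72} (1960), 458--520.

\bibitem{fuglede} B. Fuglede, \emph{Extremal length and functional completion}, Acta Math. \textbf{98} (1957), 171--219.

\bibitem{hanglin} F. Hang and F. Lin, \emph{Topology of Sobolev mappings. II}, Acta Math. \textbf{191} (2003), 55--107.

\bibitem{hedberg} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{linialsaks} N. Linial and M. Saks, \emph{Low diameter graph decompositions}, Combinatorica \textbf{13} (1993), 441--454.

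\bibitem{moser} R. Moser, \emph{A variational problem pertaining to biharmonic maps}, Comm. Partial Differential Equations \textbf{33} (2008), 1654--1689.

\bibitem{muller} O. M\"uller, \emph{A note on closed isometric embeddings}, J. Math. Anal. Appl. \textbf{349} (2009), 297--298.

\bibitem{nirenberg} L. Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{13} (1959), 115--162.

\bibitem{scheven} C. Scheven, \emph{An optimal partial regularity result for minimizers of an intrinsically defined second-order functional}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 1585--1605.

\bibitem{su} R. Schoen and K. Uhlenbeck, \emph{Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. \textbf{18} (1983), 253--268.

\bibitem{stein} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

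\bibitem{tartar} L. Tartar, \emph{Imbedding theorems of Sobolev spaces into Lorentz spaces}, Boll. Unione Mat. Ital. Sez. B (8) \textbf{1} (1998), 479--500.

\end{thebibliography}

\end{document}
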